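\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\m{\mathbf m}\def\d{\mathrm d}\def\e{\mathrm e}
\def\<{\langle}\def\>{\rangle}\def\vv{\varepsilon}\def\M{\mathcal M}

\title{\bf Sharp Conditions for Harnack Inequalities and the Strong Feller Property of Stochastic Fast-Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Harnack inequality of Liu and Wang \cite{LW} for stochastic fast-diffusion equations with exponent $r\in(0,1)$ needs the range of the noise operator to contain $L^{r+1}$. We replace this requirement by an interpolation inequality of arbitrary order $\theta$. The log-Harnack inequality and a gradient estimate hold for every $\theta$. The Harnack inequality with power holds for $\theta\le\frac{1+r}{1-r}$, and this range is optimal. For the classical equation on a bounded domain in $\R^d$ with noise $(-\Delta)^{-s/2}\d W$, $s>\frac d2-1$, the semigroup is strong Feller if and only if $r\ge\frac{d-2}{d+2}$, and it satisfies a log-Harnack inequality on bounded sets if and only if $r>\frac{d-2}{d+2}$.
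\end{abstract}

\section{Introduction}

Wang's dimension-free Harnack inequality \cite{W97} was carried over to stochastic porous media equations in \cite{W07}, and to stochastic fast-diffusion equations by Liu and Wang \cite{LW}, through the coupling by change of measure of \cite{ATW}. Later work on fast diffusion gave a log-Harnack inequality \cite[Theorem 2.3.1]{W13} and, allowing multiplicative noise, H\"older estimates and the strong Feller property \cite{W15,Z}. In all these results the difference of two solutions has to lie in the range of the noise operator. For fast diffusion with the Laplacian this is possible only in dimension one, and even there it excludes space-time white noise. Our purpose is to remove this requirement and to determine how far the conclusions extend.

Let $(E,\mathcal E,\m)$ be a separable probability space. Let $L$ be a self-adjoint operator on $L^2(\m)$ with an orthonormal eigenbasis $\{e_i\}$, where $-Le_i=\lambda_ie_i$ and $0<\lambda_1\le\lambda_2\le\cdots\to\infty$. We write $\<f,g\>=\m(fg)$ and
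$$\|u\|_{(a)}^2:=\sum_{i}\lambda_i^a\<u,e_i\>^2,\qquad \|u\|_H:=\|u\|_{(-1)}.$$
The state space $H$ is the completion of $L^2(\m)$ under $\|\cdot\|_H$, and $L_{HS}$ is the space of Hilbert--Schmidt operators from $L^2(\m)$ to $H$. Fix $r\in(0,1)$ and an arbitrary $T_0>0$. For a cylindrical Brownian motion $W$ on $L^2(\m)$, consider
\begin{equation}\label{eq}
\d X_t=\{L\Psi(t,X_t)+\gamma_tX_t\}\d t+Q_t\d W_t,\qquad t\in[0,T_0].
\end{equation}
The coefficients are measurable and deterministic (random ones are also admitted in \cite{LW}). We suppose that $\gamma$ is bounded, that $\Psi(t,\cdot)$ is continuous, and that for some $\eta,\delta>0$
\begin{equation}\label{psi}
\begin{split}
&\int_0^{T_0}\|Q_t\|_{L_{HS}}^2\d t<\infty,\qquad |\Psi(t,a)|\le\eta(1+|a|^r),\\
&2(\Psi(t,a)-\Psi(t,b))(a-b)\ge\delta|a-b|^2(|a|\vee|b|)^{r-1},\qquad a,b\in\R.
\end{split}
\end{equation}
The model case is $\Psi(a)=a^r:=|a|^{r-1}a$. If $L^{r+1}(\m)$ is continuously embedded in $H$, or if $L$ is a Dirichlet Laplacian, then for each $x\in H$ there is a unique continuous $H$-valued solution $X_t(x)$ starting at $x$ with $\E\int_0^{T_0}(\|X_t\|_{r+1}^{r+1}+\|X_t\|_H^2)\d t<\infty$. Moreover, It\^o's formula for $\|\cdot\|_H^2$ applies. See \cite{KR} and \cite[Theorems 3.9 and A.2]{RRW}. Let $P_TF(x)=\E F(X_T(x))$ for bounded measurable $F$.

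The hypothesis of \cite{LW} is that, for some $\sigma\ge\frac4{1+r}$ and $\xi>0$,
\begin{equation}\label{old}
\|u\|_{r+1}^2\|u\|_H^{\sigma-2}\ge\xi\|Q_t^{-1}u\|_2^\sigma,\qquad 0\ne u\in L^{r+1}(\m).
\end{equation}
We use the adjoint $Q_t^*:H\to L^2(\m)$ instead of the inverse. The critical order turns out to be
$$\theta_r:=\frac{1+r}{1-r}.$$

\begin{thm}\label{T1}
Assume \eqref{psi}, that $L^{r+1}(\m)$ is continuously embedded in $H$, and that for some $\theta,C_Q>0$
\begin{equation}\label{new}
\|u\|_H^{1+\theta}\le C_Q\|u\|_{r+1}^\theta\|Q_t^*u\|_2,\qquad u\in L^{r+1}(\m),\ t\in[0,T_0].
\end{equation}
For $T\in(0,T_0]$ and $x,y\in H$ put
$$\alpha:=\frac\theta{\theta_r},\qquad S:=1+\|x\|_H^2+\|y\|_H^2,\qquad \Xi:=\frac{\|x-y\|_H^2}{T^{1+\theta+\alpha}}.$$
The following hold for all positive bounded measurable $F$, with constants independent of $T,x,y,F$.

$(1)$ For every $\theta$, $P_T$ is strong Feller and
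\begin{gather}
P_T\log F(x)\le\log P_TF(y)+C\,\Xi S^\alpha,\label{log}\\
|P_TF(x)-P_TF(y)|^2\le C\,\Xi S^\alpha\|F\|_\infty^2.\label{lip}
\end{gather}

$(2)$ If $\theta<\theta_r$, then for every $p>1$
\begin{equation}\label{pow}
(P_TF(x))^p\le P_TF^p(y)\exp\Big[C_p\big(\Xi S^\alpha+\Xi^{\frac1{1-\alpha}}\big)\Big].
\end{equation}
If $\theta=\theta_r$, the same holds with $\Xi^{1/(1-\alpha)}$ replaced by $\Xi\,\omega_p(\Xi)$, for a finite non-decreasing function $\omega_p$.
\end{thm}

\paragraph{Remark.}
(1) Condition \eqref{old} implies the embedding. Since $\|u\|_H^2\le\|Q_t^{-1}u\|_2\|Q_t^*u\|_2$, it also implies \eqref{new} with $\theta=2/\sigma$. So \cite{LW} corresponds to a special case of $\theta\le\frac{1+r}2$, and there \eqref{log} is the bound of \cite[Theorem 2.3.1]{W13}. Unlike the factor in \cite{LW}, the exponential in \eqref{pow} tends to $1$ as $y\to x$.

(2) If \eqref{old} holds with some $\sigma\in(0,2)$, then it holds with $\sigma=2$. To see this, apply it to $u_0\pm u$, where $\|u\|_{r+1}\le1$ and $u_0$ is fixed with large $H$-norm. As $\theta_r>1$, all of \eqref{log}--\eqref{pow} therefore hold under \eqref{old} for \emph{every} $\sigma>0$. The gradient estimate for $\sigma<\frac4{1+r}$ was left open in \cite[\S2.2]{W15}, and \eqref{lip} provides it for equation \eqref{eq}.

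(3) For any $\sigma$, \eqref{old} makes $Q_t^{-1}$ bounded on $L^2(\m)$, which forces $\sum_i\lambda_i^{-1}<\infty$. Condition \eqref{new} has no such effect, so we can treat the Laplacian in every dimension.

\medskip
Let $\mathcal O\subset\R^d$ be a bounded domain with normalized Lebesgue measure $\m$ and Dirichlet Laplacian $L=\Delta$. We consider
\begin{equation}\label{cl}
\d X_t=\Delta X_t^r\,\d t+Q\,\d W_t,\qquad\text{and put}\quad r_d:=\frac{d-2}{d+2}.
\end{equation}
Note that $r>r_d$ means $\theta_r>d/2$. Since $\lambda_i\asymp i^{2/d}$, the operator $(-\Delta)^{-s/2}$ belongs to $L_{HS}$ exactly when $s>\frac d2-1$.

\begin{thm}\label{T2}
Consider \eqref{cl} with $Q=(-\Delta)^{-s/2}$ and $s>\frac d2-1$.

$(1)$ If $r\ge r_d$, then $P_T$ is strong Feller for every $T>0$.

$(2)$ If $r>r_d$, then Theorem \ref{T1} applies with $\theta=(1+s)/(1-\frac d{2\theta_r})$.

$(3)$ If $r>r_d$ and $s<\theta_r$, then there is $l>1$ such that, with this $\theta$ and for every $p>1$,
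$$(P_TF(x))^p\le P_TF^p(y)\exp\big[C_p\{\Xi S^\alpha+(\Xi S^\alpha)^l\}\big].$$
\end{thm}

The next result shows that the threshold $\theta_r$ in Theorem \ref{T1} and the threshold $r_d$ in Theorem \ref{T2} are exact. We say that a Harnack inequality $(P_TF(x))^p\le C(x,y)P_TF^p(y)$, or a log-Harnack inequality $P_T\log F(x)\le\log P_TF(y)+C(x,y)$, holds \emph{on bounded sets} if $C(\cdot,\cdot)$ is bounded on bounded subsets of $H\times H$.

\begin{thm}\label{T3}
$(1)$ For any $r\in(0,1)$ and $\theta>\theta_r$, there exist a time-homogeneous equation satisfying the assumptions of Theorem \ref{T1}, with $\Psi(a)=a^r$, and a point $x\in H$, such that
$$\sup_{F>0}\frac{(P_TF(x))^p}{P_TF^p(0)}=\infty,\qquad T>0,\ p>1.$$

$(2)$ Consider \eqref{cl} with any $Q\in L_{HS}$ and $T>0$. If $r<r_d$, then $P_T$ is not strong Feller. If $r\le r_d$, then no Harnack or log-Harnack inequality holds on bounded sets.

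$(3)$ In the situation of Theorem \ref{T2}, if $\theta_r+1<d\wedge s$, then for no $T>0$ and $p>1$ does a Harnack inequality hold on bounded sets.
\end{thm}

Thus, in the situation of Theorem \ref{T2}, the strong Feller property and the log-Harnack inequality on bounded sets are settled for all $d,r,s$. For the inequality with power, Theorem \ref{T3}(3) shows that the upper bound on $s$ cannot simply be dropped. We do not know whether that inequality holds when $r>r_d$, $s\ge\theta_r$ and $\theta_r+1\ge d\wedge s$.

Theorems \ref{T1} and \ref{T2} are proved in Section 2. We keep the Girsanov scheme of \cite{ATW,W07,LW}, but shift the Brownian motion in the direction $Q_t^*(X_t-Y_t)$ and leave the high frequencies to the dissipation. This division is familiar from asymptotic couplings \cite{H}. It also underlies the method of Lebeau and Robbiano \cite{LR}, from which we borrow the use of shrinking time intervals. For linear and semilinear equations, observability has recently been related to the asymptotic strong Feller property in \cite{LX}. Section 3 contains the proof of Theorem \ref{T3} and some examples.

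\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We write $X_t=X_t(x)$. Unless stated otherwise, $C,c$ are positive constants that may change from line to line and do not depend on $T,x,y$.

\subsection{Proof of Theorem \ref{T1}}

Passing to $\e^{-\int_0^t\gamma}X_t$ changes only the constants in \eqref{psi} and \eqref{new}, so we assume $\gamma=0$. For $w,u\in L^{r+1}(\m)$ let
$$D_w(u):=\m\big(u^2(|w|+|u|)^{r-1}\big).$$
Then
\begin{equation}\label{D}
2\<\Psi(t,w)-\Psi(t,w-u),u\>\ge\delta D_w(u),\qquad D_w(au)\ge aD_w(u)\quad(a\ge1).
\end{equation}
H\"older's inequality gives $\|u\|_{r+1}^2\le D_w(u)(\|w\|_{r+1}+\|u\|_{r+1})^{1-r}$. Hence either $\|u\|_{r+1}\le\|w\|_{r+1}$ or $\|u\|_{r+1}^{r+1}\le2D_w(u)$, and so
\begin{equation}\label{hol}
\|w\|_{r+1}^{r+1}\vee D_w(u)\le B\quad\Longrightarrow\quad\|u\|_{r+1}^2\le CB^{1/\theta_r}D_w(u).
\end{equation}

The first lemma keeps the distance between two solutions below a prescribed barrier $\phi$, using a control of size $\rho$. Its hypothesis involves only the uncontrolled solution.

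\begin{lem}\label{L1}
Let $b,\rho\ge0$ be finite progressively measurable processes such that $\phi_t:=\|x-y\|_H-\int_0^tb\ge0$ on $[0,T]$. Assume that, $\d t\times\P$-a.e.,
\begin{equation}\label{bar}
\delta D_{X_t}(u)+2\rho_t\|Q_t^*u\|_2\ge2b_t\phi_t\quad\text{for all }u\in L^{r+1}(\m)\text{ with }\|u\|_H=\phi_t.
\end{equation}
Put $J=\int_0^T\rho_t^2\d t$. Then
\begin{equation}\label{a}
|P_TF(x)-P_TF(y)|\le\|F\|_\infty\big\{2\P(\phi_T>0)+\sqrt{\E J}\big\}.
\end{equation}
If $\phi_T=0$ a.s., then for positive $F$ and $p>1$
\begin{equation}\label{b}
\begin{split}
&P_T\log F(x)\le\log P_TF(y)+\tfrac12\E J,\\
&(P_TF(x))^p\le P_TF^p(y)\Big(\E\exp\Big[\frac{p+1}{(p-1)^2}J\Big]\Big)^{(p-1)/2}.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Let $O_n=\{t:\rho_t\vee\|Q_t\|_{L_{HS}}\le n\}$. The map $\pi_n(f)=f/(\|f\|_2\vee n^{-3})$ on $L^2(\m)$ is monotone and Lipschitz, with $\|\pi_n(f)\|_2\le1$ and $\<\pi_n(f),f\>\ge\|f\|_2-n^{-3}$. Consider the equation
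$$\d Y_t=\{L\Psi(t,Y_t)+Q_th_t\}\d t+Q_t\d W_t,\qquad h_t:=1_{O_n}(t)\rho_t\,\pi_n(Q_t^*(X_t-Y_t)),$$
with $Y_0=y$. The added drift is bounded, Lipschitz and dissipative on $H$. So there is a unique solution $Y^n$ by \cite{KR}.

For $u_t=X_t-Y_t^n$, It\^o's formula and \eqref{D} give
$$\frac{\d}{\d t}\|u_t\|_H^2\le-\delta D_{X_t}(u_t)-2\cdot1_{O_n}\rho_t\|Q_t^*u_t\|_2+2n^{-2}.$$
By the scaling property in \eqref{D}, the left side of \eqref{bar} is at least $2b_t\|u\|_H$ whenever $\|u\|_H\ge\phi_t$. This includes the case $\phi_t=0$, since $b=0$ a.e.\ on $\{\phi=0\}$. Thus, a.e.\ on $\{t:\|u_t\|_H>\phi_t+1/n\}$,
$$\frac{\d}{\d t}(\|u_t\|_H-\phi_t)\le b_t1_{O_n^c}+\frac1n.$$
It follows that $\|u_T\|_H\le\phi_T+\frac{1+T}n+\int_0^Tb_t1_{O_n^c}\d t$. Hence $Y_T^n\to X_T$ a.s.\ on $\{\phi_T=0\}$.

Let $\mathcal R=\exp[-\M_T-\frac12\<\M\>_T]$, where $\M=\int_0^\cdot\<h,\d W\>$. Since $h$ is bounded, Girsanov's theorem and uniqueness in law give $\E[\mathcal RF(Y_T^n)]=P_TF(y)$. Also $\<\M\>_T\le J$, so $-\E\log\mathcal R\le\frac12\E J$. The inequalities of Pinsker, Jensen and H\"older now yield, respectively,
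\begin{align*}
|\E F(Y_T^n)-P_TF(y)|&\le\|F\|_\infty\E|\mathcal R-1|\le\|F\|_\infty\sqrt{\E J},\\
\E\log F(Y_T^n)&\le\log P_TF(y)-\E\log\mathcal R,\\
(\E F(Y_T^n))^p&\le P_TF^p(y)(\E\mathcal R^{-a})^{p-1},\qquad a:=1/(p-1).
\end{align*}
Writing $\mathcal R^{-a}=\e^{a\M_T-a^2\<\M\>_T}\e^{(a^2+a/2)\<\M\>_T}$, we get $(\E\mathcal R^{-a})^2\le\E\e^{(2a^2+a)J}$. Letting $n\to\infty$ proves the lemma for bounded continuous $F$, with $\inf F>0$ in \eqref{b}. The general case follows by approximation in $L^1(P_T(x,\cdot)+P_T(y,\cdot))$.
\end{proof}

To choose the barrier, call a triple $(w,B,K)$ \emph{admissible} if, for all $t\le T_0$, $\beta\ge1$ and $u\in L^{r+1}(\m)$,
$$D_w(u)\le B\wedge(\beta\|u\|_H^2)\quad\Longrightarrow\quad\|u\|_H^2\le K\beta^\theta\|Q_t^*u\|_2^2.$$
By \eqref{new} and \eqref{hol},
\begin{equation}\label{adm}
(w,B,CB^\alpha)\ \text{ is admissible whenever }\ \|w\|_{r+1}^{r+1}\le B.
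\end{equation}
Let $c_1=T_0\vee\frac{2+\theta}\delta$. For $k\ge1$ let $t_k=(1-2^{1-k})T$ and $I_k=[t_k,t_{k+1})$, so that $|I_k|=2^{-k}T$. Given Borel sets $G_k\subset H$, we say that \emph{stage $k$ succeeds} if
$$|\{t\in I_k:X_t\in G_k\}|\ge\tfrac12|I_k|.$$

\begin{lem}\label{L2}
In each of the following cases, Lemma \ref{L1} applies with $\phi_T=0$ and the stated bound on $J$.

$(1)$ $K_t$ is progressively measurable and $(X_t,c_1\|x-y\|_H^2/T,K_t)$ is admissible a.e. Then
$$J\le C\|x-y\|_H^2T^{-2-\theta}\int_0^TK_t\d t.$$

$(2)$ $(w,B_k,K_k)$ is admissible for all $w\in G_k$, where $B_k\ge c_12^{k+1}\|x-y\|_H^2/T$ and $K_k$ is non-decreasing in $k$, and the first successful stage $\nu$ is a.s.\ finite. Then
$$J\le C\|x-y\|_H^2K_\nu(2^\nu/T)^{1+\theta}.$$
\end{lem}

\begin{proof}
In case (1) let $v_t=1/T$. In case (2) let $v_t=2^{k+1}T^{-1}1_{G_k}(X_t)$ and $K_t=K_k$ for $t\in I_k$. Put
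$$z_t=\Big(1-\int_0^tv\Big)^+,\qquad\phi_t=\|x-y\|_Hz_t^{1+\theta/2}.$$
Then $\phi_T=0$ and $b_t=(1+\frac\theta2)\|x-y\|_Hz_t^{\theta/2}v_t$.

If $b_t=0$, take $\rho_t=0$. Otherwise put $\beta_t=c_1v_t/z_t\ge1$. Any $u$ with $\|u\|_H=\phi_t$ and $\delta D_{X_t}(u)<2b_t\phi_t$ satisfies
$$D_{X_t}(u)\le\beta_t\|u\|_H^2\le c_1\|x-y\|_H^2v_t.$$
So admissibility gives \eqref{bar} with $\rho_t=b_t(K_t\beta_t^\theta)^{1/2}$. The powers of $z_t$ cancel, and
$$J=C\|x-y\|_H^2\int_0^TK_tv_t^{2+\theta}1_{\{z_t>0\}}\d t.$$
This proves (1). For (2), note that $z_t=0$ for $t\ge t_{\nu+1}$ and that $\int_0^Tv_t1_{\{z_t>0\}}\d t=1$.
\end{proof}

We need two elementary estimates. First, let $U\ge0$ be continuous and adapted with $U_t\le\Theta+\M_t$, where $\Theta$ is a random variable and $\M$ is a continuous local martingale starting at $0$. Suppose that $\d\<\M\>_t\le k(t)U_t\d t$ for a deterministic $k$ with $\int_0^Tk\le\varkappa$. Then
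\begin{equation}\label{mart}
\P\Big(\sup_{t\le T}U_t\ge R,\ \Theta\le R/2\Big)\le\e^{-R/(8\varkappa)},\qquad R>0.
\end{equation}
Indeed, on this event $\M\ge R/2$ and $\<\M\>\le\varkappa R$ when $U$ first reaches $R$, so the exponential martingale inequality applies. Second, if $\zeta\ge0$, $\E\e^{c\zeta}\le C$ and $a\in(0,1)$, then
\begin{equation}\label{mom}
\log\E\e^{\lambda\zeta^a}\le C'(\lambda+\lambda^{1/(1-a)}),\qquad\lambda>0.
\end{equation}
This follows from Jensen's inequality for $\lambda\le1$ and from Young's inequality for $\lambda\ge1$.

The next lemma strengthens the bound on $X$ in \cite[Lemma 2.2]{LW} from one exponential moment to all of them. This is needed at $\theta=\theta_r$.

\begin{lem}\label{L3}
Let $A=\int_0^T\|X_t\|_{r+1}^{r+1}\d t$. There is $C_0>0$ such that $\zeta:=(A-C_0(1+\|x\|_H^2))^+$ satisfies $\sup_{x\in H,\,T\le T_0}\E\e^{\lambda\zeta}<\infty$ for every $\lambda>0$.
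\end{lem}

\begin{proof}
Let $\Pi_n$ be the projection onto the span of $e_1,\dots,e_n$. Put $Z_t=\int_0^t\Pi_nQ\,\d W$ and $\Theta_n=\int_0^{T_0}\|Z_t\|_{r+1}^{r+1}\d t$. By \eqref{psi},
$$2\Psi(t,a)(a-b)\ge\tfrac\delta2|a|^{r+1}-C(1+|b|^{r+1}).$$
So It\^o's formula gives
$$U_t:=\|X_t-Z_t\|_H^2+\frac\delta2\int_0^t\|X\|_{r+1}^{r+1}\le\|x\|_H^2+C(1+\Theta_n)+\M_t,$$
where $C\ge1$ does not depend on $n$ and $\d\<\M\>_t\le4\|(1-\Pi_n)Q_t\|_{L_{HS}}^2U_t\d t$. With $C_0=4C/\delta$, \eqref{mart} yields
$$\P(\zeta>C_0R)\le\P(\Theta_n>R)+\e^{-R/(8\varkappa_n)},\qquad\varkappa_n:=4\int_0^{T_0}\|(1-\Pi_n)Q_t\|_{L_{HS}}^2\d t.$$
Since $Z$ is a continuous finite-dimensional Gaussian process and $r+1<2$, each $\Theta_n$ has all exponential moments. As $\varkappa_n\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) Take
$$B_k=2(C_0\vee c_1)4^kS/T,\qquad G_k=\{w:\|w\|_{r+1}^{r+1}\le B_k\},\qquad K_k=CB_k^\alpha.$$
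If stage $k$ fails, then $A\ge B_k|I_k|/2\ge C_02^kS$. So $\P(\nu>k)\le C\e^{-2^k}$ by Lemma \ref{L3}. By \eqref{adm} and Lemma \ref{L2}(2),
$$\E J\le C\,\Xi S^\alpha\,\E2^{(1+\theta+2\alpha)\nu}\le C\,\Xi S^\alpha.$$
Now \eqref{log} and \eqref{lip} follow from Lemma \ref{L1}.

(2) By \eqref{adm}, Lemma \ref{L2}(1) applies with $K_t=C(\|X_t\|_{r+1}^{r+1}+2c_1S/T)^\alpha$. Since $\alpha\le1$, Jensen's inequality gives
$$J\le C\,\Xi(A+S)^\alpha\le C\,\Xi(S^\alpha+\zeta^\alpha).$$
For $\alpha<1$, we obtain \eqref{pow} from \eqref{b}, \eqref{mom} and Lemma \ref{L3}. For $\alpha=1$, we use instead that $\lambda\mapsto\sup_{x,T}\lambda^{-1}\log\E\e^{\lambda\zeta}$ is finite and non-decreasing.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Throughout this subsection $r\ge r_d$, that is, $\kappa:=d/(2\theta_r)\le1$. The Gaussian upper bound for the Dirichlet heat kernel and the Hardy--Littlewood--Sobolev inequality give
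\begin{equation}\label{sob}
\|u\|_q\le C\|u\|_{(d/2-d/q)}\quad(2\le q<\infty),\qquad\|u\|_{(d/2-d/q)}\le C\|u\|_q\quad(1<q\le2).
\end{equation}
In particular $\|u\|_{(-\kappa)}\le C\|u\|_{r+1}$, so $L^{r+1}(\m)\subset H$. Moreover $\|Q^*u\|_2=\|u\|_{(-2-s)}$. If $\kappa<1$, H\"older's inequality shows that
\begin{equation}\label{int}
\|u\|_H^{1+\theta}\le\|u\|_{(-\kappa)}^\theta\|u\|_{(-2-s)},\qquad\theta=\frac{1+s}{1-\kappa}.
\end{equation}
This proves (2), and also (1) for $r>r_d$.

For (3) and for the critical case, we split the solution into a part in $L^{r+1}$ and a larger but more integrable part. Fix $q\in[2,\infty)$, let $\kappa_q=\frac{d(1-r)}{2q}<\kappa$, and define
$$G(B,M):=\{g+f:\ \|g\|_{r+1}^{r+1}\le B,\ \|f\|_q\le M\}.$$
This set is weakly compact in $L^{r+1}(\m)$, hence closed in $H$.

\begin{lem}\label{L4}
There is $c_2>0$ with the following property. If $w\in G(B,M)$, $D_w(u)\le B\wedge(\beta\|u\|_H^2)$, and $N>0$ satisfies
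$$\beta B^{1/\theta_r}N^{\kappa-1}+\beta M^{1-r}N^{\kappa_q-1}\le c_2,$$
then $\|u\|_H^2\le2N^{1+s}\|Q^*u\|_2^2$.
\end{lem}

\begin{proof}
Write $w=g+f$ as above, and put $u_1=u1_{\{|f|\le|g|+|u|\}}$ and $u_2=u-u_1$. Then $D_g(u_1)\le2D_w(u)$. By \eqref{hol} and \eqref{sob},
$$\|u_1\|_{(-\kappa)}^2\le CB^{1/\theta_r}D_w(u).$$
Where $u_2\ne0$ we have $|w|+|u|\le2|f|$. Define $\bar q$ by $2/\bar q=1+(1-r)/q$. Then \eqref{sob} and H\"older's inequality give
$$\|u_2\|_{(-\kappa_q)}^2\le C\|u_2\|_{\bar q}^2\le C\|f\|_q^{1-r}\m(u_2^2|f|^{r-1})\le CM^{1-r}D_w(u).$$
Separating the modes with $\lambda_i\le N$ from the others, we obtain
$$\|u\|_H^2\le N^{1+s}\|Q^*u\|_2^2+2N^{\kappa-1}\|u_1\|_{(-\kappa)}^2+2N^{\kappa_q-1}\|u_2\|_{(-\kappa_q)}^2.$$
For small $c_2$, the last two terms add up to at most $\frac12\|u\|_H^2$.
\end{proof}

The splitting of $X_t$ comes from the Moreau envelope
$$\Phi_\vv(z):=\min_{v\in L^q(\m)}\{\|z-v\|_H^2+\vv\|v\|_q^2\},\qquad z\in H,\ \vv\in(0,1].$$
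We recall its standard properties (see \cite[Chapter 12]{BC}). The minimizer $v_\vv(z)$ is unique and is $1$-Lipschitz in $z$ for the $H$-norm, and $\nabla\Phi_\vv(z)=2(z-v_\vv(z))$. Also $\sqrt{\Phi_\vv}$ is a norm, $\Phi_\vv\le\|\cdot\|_H^2$, and $\Phi_\vv(z)\to0$ as $\vv\to0$. For $z\in L^{r+1}(\m)$ put
$$\Gamma_\vv(z):=\m\big(|z|^{r+1}1_{\{|z|>2|v_\vv(z)|\}}\big).$$
Splitting $z$ along the set in this definition shows that
\begin{equation}\label{inG}
z\in G\big(\Gamma_\vv(z),\,2\sqrt{\Phi_\vv(z)/\vv}\big).
\end{equation}

\begin{lem}\label{L5}
Let $c_3=\delta/4$ and $\M=2\int_0^\cdot\<X-v_\vv(X),Q\,\d W\>_H$. Almost surely, for all $t'\le t$,
\begin{equation}\label{ito}
\Phi_\vv(X_t)+c_3\int_{t'}^t\Gamma_\vv(X)\le\Phi_\vv(X_{t'})+\mathrm{tr}_\vv\,(t-t')+\M_t-\M_{t'},
\end{equation}
where $\mathrm{tr}_\vv=\|Q\|_{L_{HS}}^2$. If $q=2$, one may take $\mathrm{tr}_\vv=C\vv^c$ instead.
\end{lem}

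\begin{proof}
Let $z\in L^{r+1}(\m)$ and $v=v_\vv(z)$. We first show that $\<v^r,z-v\>\ge0$. We may assume $v\ne0$. The Euler--Lagrange equation reads
$$\varphi:=(-\Delta)^{-1}(z-v)=\vv\|v\|_q^{2-q}|v|^{q-2}v,\qquad\varphi\in H_0^1(\mathcal O).$$
So $v^r=f(\varphi)$, where $f$ is a positive multiple of $\mathrm{sgn}(a)|a|^{r/(q-1)}$. The functions $f_j(a)=\mathrm{sgn}(a)\min\{|f(a)|,j|a|,j\}$ are Lipschitz and non-decreasing. Hence
$$\<f_j(\varphi),z-v\>=\m(f_j'(\varphi)|\nabla\varphi|^2)\ge0,$$
and the claim follows by dominated convergence. Together with \eqref{psi} it gives
\begin{equation}\label{diss}
2\<z^r,z-v\>\ge2\<z^r-v^r,z-v\>\ge c_3\Gamma_\vv(z).
\end{equation}

Next, $X^a:=\e^{a\Delta}X$ is an $H$-valued semimartingale for $a>0$. Using $v_\vv(z)$ as a competitor at $z+z'$, we have
$$\Phi_\vv(z+z')\le\Phi_\vv(z)+2\<z-v_\vv(z),z'\>_H+\|z'\|_H^2.$$
Summing this over partitions of $[t',t]$ with mesh tending to zero yields
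\begin{align*}
\Phi_\vv(X_t^a)\le{}&\Phi_\vv(X_{t'}^a)-2\int_{t'}^t\<\e^{a\Delta}\Psi(X),X^a-v_\vv(X^a)\>+\|Q\|_{L_{HS}}^2(t-t')\\
&+2\int_{t'}^t\<X^a-v_\vv(X^a),\e^{a\Delta}Q\,\d W\>_H.
\end{align*}
Let $a\to0$. At a.e.\ time, $\e^{a\Delta}\Psi(X)\to\Psi(X)$ in $L^{(r+1)/r}$ and $X^a\to X$ in $L^{r+1}$. Also $v_\vv(X^a)\to v_\vv(X)$ in $H$, and weakly in $L^q$ because $\|v_\vv(X^a)\|_q\le\vv^{-1/2}\|X\|_H$. The first integrand is dominated by $\|X\|_{r+1}^r(\|X\|_{r+1}+\vv^{-1/2}\|X\|_H)$, and the stochastic integrals converge in probability. Thus \eqref{diss} gives \eqref{ito} for fixed $t',t$, and then for all $t'\le t$ by continuity.

If $q=2$, then $\Phi_\vv(z)=\sum_i\frac\vv{1+\vv\lambda_i}\<z,e_i\>^2$ is a quadratic form, and $\|z'\|_H^2$ above can be replaced by $\Phi_\vv(z')$. The It\^o correction is then at most
$$\sum_i\frac{\vv\lambda_i^{-s}}{1+\vv\lambda_i}\le\vv^c\sum_i\lambda_i^{c-1-s},$$
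and the last sum is finite for small $c>0$.
\end{proof}

By \eqref{inG} and Chebyshev's inequality, if $\sup_{I_k}\Phi_\vv(X)\le R$ and $c_3\int_{I_k}\Gamma_\vv(X)\le R$, then stage $k$ succeeds for
\begin{equation}\label{Gk}
G_k=G(B_k,M_k),\qquad B_k=\frac{2^{k+1}R}{c_3T},\qquad M_k=2\sqrt{R/\vv}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}$(3)$]
Choose $q\ge2$ with $d/q<\theta_r-s$. Since $\theta_r>d/2$,
$$\chi:=\frac{(1-r)(1+s)}{2(1-\kappa_q)}=\frac{1+s}{1+\theta_r-d/q}<\vartheta:=1\wedge\frac{1+s}{1+d/2-d/q}.$$
Note also that $\chi\le\alpha$. In Lemma \ref{L4} take
$$N=C(\beta B^{1/\theta_r})^{1/(1-\kappa)}+C(\beta M^{1-r})^{1/(1-\kappa_q)}.$$
It follows that $(w,B,C(B^\alpha+M^{2\chi}))$ is admissible for every $w\in G(B,M)$.

Taking a spectral truncation of $Qh$ as competitor and using \eqref{sob}, we find
$$\Phi_\vv(Qh)\le C\sum_i\big(\lambda_i^{-1}\wedge\vv\lambda_i^{d/2-d/q}\big)\lambda_i^{-s}\<h,e_i\>^2\le C\vv^\vartheta\|h\|_2^2.$$
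Since $\sqrt{\Phi_\vv}$ is a norm, $\<z-v_\vv(z),z'\>_H^2\le\Phi_\vv(z)\Phi_\vv(z')$. Therefore the martingale in Lemma \ref{L5} satisfies $\d\<\M\>_t\le C\vv^\vartheta\Phi_\vv(X_t)\d t$.

Define $G_k$ by \eqref{Gk} with $\vv=2^{-nk}$ and $R=C_1S$. Here $n$ is chosen below, and $C_1$ is so large that $C_1\ge2c_1c_3$ and $R\ge2(\|x\|_H^2+T_0\|Q\|_{L_{HS}}^2)$. By \eqref{ito} with $t'=0$ and by \eqref{mart},
$$\P(\nu>k)\le\exp[-c2^{n\vartheta k}].$$
So $\zeta':=2^{n\vartheta\nu}$ satisfies $\E\e^{c\zeta'}\le C$, with constants depending on $n$. By Lemma \ref{L2}(2),
$$J\le C\,\Xi S^\alpha2^{(1+\theta+\alpha+n\chi)\nu}=C\,\Xi S^\alpha(\zeta')^a,\qquad a:=\frac{1+\theta+\alpha+n\chi}{n\vartheta}.$$
As $\chi<\vartheta$, we can fix $n$ with $a<1$. Then \eqref{b} and \eqref{mom} give the assertion with $l=1/(1-a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}$(1)$ for $r=r_d$]
Now $\kappa=1$, so Lemma \ref{L4} is useful only when $B$ is small. We first obtain this smallness by an iteration of De Giorgi type. Fix $x$ and $T$; constants may now depend on $T$. Take $q=2$ and $n>\frac4{1-r}=2+2\theta_r$. For $\vv_*\in(0,1]$ put
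$$a_k=2^{-nk},\qquad\vv_k=\vv_*2^{-k^2},\qquad\beta_k=4^k/T.$$
Define $G_k$ by \eqref{Gk} with $\vv=\vv_k$ and $R=2^ka_k$, so that $B_k=C2^{(2-n)k}$. For $w\in G_k$,
$$\Phi_{\vv_{k+1}}(w)\le CB_k^{2/(1+r)}+\vv_{k+1}M_k^2=CB_k^{2/(1+r)}+2^{1-k}a_k.$$
By the choice of $n$, for all $k$ beyond a bound that does not depend on $\vv_*$,
\begin{equation}\label{k0}
\sup_{G_k}\Phi_{\vv_{k+1}}\le a_{k+1},\qquad T\,\mathrm{tr}_{\vv_k}\le a_k,\qquad\frac{2\beta_k}\delta B_k^{1/\theta_r}\le\frac{c_2}2.
\end{equation}
Fix $k_0$ beyond this bound, and then fix $\vv_*$ with $\Phi_{\vv_{k_0}}(x)\le a_{k_0}$.

Let $\tau_k=\inf\{t\ge0:\Phi_{\vv_k}(X_t)\le a_k\}$, so that $\tau_{k_0}=0$. On $\{\tau_k\le t_k\}$, apply \eqref{ito} with $\vv=\vv_k$ and $t'=\tau_k$. Its left side is bounded on $[\tau_k,T]$ by $2a_k+\M_t-\M_{\tau_k}$. This is a non-negative local martingale, so it exceeds $2^ka_k$ with probability at most $2^{1-k}$. If it does not, then stage $k$ succeeds, and $\tau_{k+1}\le t_{k+1}$ by \eqref{k0}. By induction,
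\begin{equation}\label{all}
\P(\text{all stages }k\ge k_0\text{ succeed})\ge1-2^{2-k_0}.
\end{equation}

We now choose the barrier. For $t\in I_k$ with $k\ge k_0$, let $\beta(t)=\beta_k1_{G_k}(X_t)$ if the stages $k_0,\dots,k-1$ have all succeeded. In all other cases let $\beta(t)=0$. Put
$$\phi_t=\|x-y\|_H\,\e^{-\int_0^t\beta},\qquad b_t=\beta(t)\phi_t.$$
Then $\phi_T=0$ on the event in \eqref{all}. If $t\in I_k$ and $\beta(t)>0$, then
\begin{equation}\label{dec}
\phi_t\le\|x-y\|_H\exp[2^{k_0-1}-2^{k-1}].
\end{equation}
So for $y$ close enough to $x$, we have $2\beta_k\phi_t^2/\delta\le B_k$ at all such times, for all $k\ge k_0$.

By \eqref{k0} and since $\kappa_2<1$, Lemma \ref{L4} applies with $\beta=2\beta_k/\delta$ and some $N_k\le C'2^{Ck^2}$, where $C'$ depends on $\vv_*$ but not on $y$. Hence \eqref{bar} holds with $\rho_t=b_t(2N_k^{1+s})^{1/2}$ on $I_k$. The decay in \eqref{dec} is doubly exponential, so $J\le C''\|x-y\|_H^2$ with $C''$ independent of $y$. By \eqref{a} and \eqref{all},
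$$\limsup_{y\to x}|P_TF(x)-P_TF(y)|\le2^{3-k_0}\|F\|_\infty.$$
Letting $k_0\to\infty$ completes the proof.
\end{proof}

\section{Sharpness of the conditions and Examples}

In this section $T>0$ is fixed, and constants may depend on it.

\subsection{Proof of Theorem \ref{T3}(1)}

The idea is that a strongly forced mode can drive the solution into a region of slow diffusion, where a weakly forced mode remembers its initial value.

Fix $\vartheta\in(\theta_r,\theta)$, and let $m_n=2^{-n}$ and $\ell_n=2^{n^2}$ for $n\ge1$. Take $E=\{(n,\pm):n\ge1\}$ with $\m(\{(n,\pm)\})=m_n/2$. On the orthonormal basis $e_n^\pm=m_n^{-1/2}(1_{(n,+)}\pm1_{(n,-)})$ define
$$Le_n^\pm=-\ell_ne_n^\pm,\qquad Qe_n^+=(m_n\ell_n)^{1/2}e_n^+,\qquad Qe_n^-=(m_n\ell_n^{1-\vartheta})^{1/2}e_n^-.$$
Then $Q\in L_{HS}$. Let $\gamma=0$. If $\mu_n$ denotes the contribution of the $n$-th pair of modes to $\|u\|_H^2$, then
$$\|u\|_{r+1}^2\ge\|u\|_1^2\ge\tfrac12m_n\ell_n\mu_n,\qquad\|Q^*u\|_2^2\ge m_n\ell_n^{-\vartheta}\mu_n.$$
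The first bound gives the embedding $L^{r+1}(\m)\subset H$. The two together give
$$\mu_n\le2m_n^{-1}\ell_n^{\frac{\vartheta-\theta}{1+\theta}}\big(\|u\|_{r+1}^\theta\|Q^*u\|_2\big)^{\frac2{1+\theta}},$$
and summing over $n$ proves \eqref{new}.

Let $x(n,\pm)=\pm\sqrt{\ell_n}$, so that $\|x\|_H=1$. Fix $n$ and put $\vv=\ell_n^{-\theta_r/2}$ and $\vv'=\ell_n^{-\vartheta/2}$. Write the solution at $(n,\pm)$ as $\ell_n^{1/(1-r)}(a_t\pm b_t)$. Then, for independent Brownian motions $B,B'$,
$$\d a_t=-f_t\d t+\vv\,\d B_t,\qquad\d b_t=-k_tb_t\d t+\vv\vv'\d B_t'.$$
Here $2f=(a+b)^r+(a-b)^r$ and $2kb=(a+b)^r-(a-b)^r$, with $0\le k\le C|a|^{r-1}$. We have $a_0=0$, while $b_0=\vv$ for the solution starting at $x$ and $b_0=0$ for the one starting at $0$.

The drifts of $a\pm b$ point towards $0$, so $|a_t\pm b_t|\le1+2\sup_{[0,T]}(|B|+|B'|)$. As $r<1$, Novikov's condition holds for $(1+f)/\vv$. Hence there is a probability $\P'\sim\P$ under which $a_t=t+\vv\tilde B_t$, where $(\tilde B,B')$ is a Brownian motion. For a standard normal variable $g$ we have $\sup_{\lambda>0}\E|1+\lambda g|^{r-1}<\infty$. Therefore
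$$\E'\int_0^Tk_t\d t\le C\int_0^Tt^{r-1}\d t=:C_2,$$
uniformly in $n$. In particular $k$ is a.s.\ integrable, for both starting points. Solving the linear equation for $b$ gives
\begin{equation}\label{bt}
\big|b_t-b_0\e^{-\int_0^tk}\big|\le2\vv\vv'\sup_{[0,T]}|B'|,\qquad t\le T.
\end{equation}

Let $A_n\subset H$ be the set described by $b\ge\frac12\e^{-4C_2}\vv$. For the solution starting at $x$, \eqref{bt} and Markov's inequality show that $\P'(X_T\in A_n)\ge\frac12$ for large $n$. By \eqref{bt} and the formula for $a_t$, the relative entropy satisfies
$$\mathrm{Ent}(\P'|\P)=\frac1{2\vv^2}\E'\int_0^T(1+f_t)^2\d t\le C\vv^{-2}.$$
Since $\P'(\mathcal A)\log(1/\P(\mathcal A))\le\mathrm{Ent}(\P'|\P)+\log2$ for any event $\mathcal A$, we conclude that
$$P_T(x,A_n)\ge\exp[-C\ell_n^{\theta_r}].$$
On the other hand, \eqref{bt} with $b_0=0$ gives $P_T(0,A_n)\le2\exp[-c\ell_n^\vartheta]$. As $\vartheta>\theta_r$, the assertion follows by approximating $1_{A_n}$ with positive functions.\qed

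\subsection{Proof of Theorem \ref{T3}(2)}

Here $\kappa=d/(2\theta_r)\ge1$. It\^o's formula gives $\E\int_0^T\|X_t(x)\|_{r+1}^{r+1}\d t\le C(1+\|x\|_H^2)$. Testing \eqref{cl} against $u\in\Delta C_c^\infty(\mathcal O)$, we therefore obtain
\begin{equation}\label{test}
\E|\<X_T(x)-x,u\>_H|\le C(1+\|x\|_H^2)^{\frac r{1+r}}\|u\|_{r+1}+\sqrt T\|Q^*u\|_2.
\end{equation}
Fix $o\in\mathcal O$. For large $n$ let
\begin{equation}\label{bump}
u_n=\Delta\big[n^{d/2-1}\varphi(n(\cdot-o))\big],
\end{equation}
where $\varphi\in C_c^\infty(\R^d)$ is normalized so that $\|u_n\|_H=1$. Then $\|u_n\|_{r+1}=cn^{1-\kappa}$ and $u_n\to0$ weakly in $H$. Since $Q^*$ is compact, $\|Q^*u_n\|_2\to0$.

Let $A_n=\{z:\<z,u_n\>_H\ge R/2\}$. Because $\frac{2r}{1+r}<1$, \eqref{test} allows us to fix $R$ so large that $P_T(Ru_n,A_n)\ge\frac12$ for all large $n$. But $P_T(0,A_n)\to0$ by the weak convergence of $u_n$. Take $F=1+j1_{A_n}$, and let first $n\to\infty$ and then $j\to\infty$. This contradicts both the Harnack and the log-Harnack inequality on bounded sets.

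If $r<r_d$, then $\kappa>1$, and we use the familiar obstruction of an invariant subspace (compare \cite[Theorem 3.1]{SZZ}). Choose a subsequence $w_j$ of $u_n$ with $\|w_j\|_{r+1}+\|Q^*w_j\|_2\le4^{-j}$, and let
$$H_0=\{z\in H:2^j\<z,w_j\>_H\to0\}.$$
This Borel subspace is proper by the uniform boundedness principle, so it has empty interior. By \eqref{test}, $X_T(x)-x\in H_0$ a.s.\ for every $x$. Thus $P_T1_{H_0}=1_{H_0}$, which is not continuous.\qed

\subsection{Proof of Theorem \ref{T3}(3)}

We compare the number of states that can be reached from $0$ with the number that can be reached from a bounded set. By (2) we may assume $r>r_d$. Then $s>d/2$, so $Z=QW$ is continuous in $L^2(\m)$. Since $\theta_r+1=\frac2{1-r}$, we can choose numbers with
$$1\vee\frac ds<a<a'<bd,\qquad b<\frac{1-r}2.$$

Let $|\cdot|_*$ be the Hilbert norm given by $|z|_*^2=\int_0^T\|z_t\|_2^2\d t+\|z_T\|_2^2$. For a continuous $L^2$-valued path $z$ with $z_0=0$, let $X^{y,z}$ solve
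$$X_t=y+\int_0^t\Delta\Psi(X)+z_t.$$
This is a monotone equation for $X-z$, and $X(y)=X^{y,Z}$. For real numbers we have $(w_1^r-w_2^r)(w_1-w_2-w_3)\ge-2|w_3|^{r+1}$. So the energy identity for $X^{y,z}-X^{y,z'}-(z-z')$ gives a constant $C_*$ such that
\begin{equation}\label{stab}
|z-z'|_*\le2\quad\Longrightarrow\quad\|X_T^{y,z}-X_T^{y,z'}\|_H\le C_*.
\end{equation}
Below, $M$ is a large parameter.

\emph{Step 1: states reached from $0$.} The covariance eigenvalues of $Z$ for $|\cdot|_*$ are $\mu_j\lambda_i^{-s}$, where $\mu_j=O(j^{-2})$ are those of a real Brownian motion. (The endpoint term is a rank-one perturbation.) Arrange them as $\sigma_1^2\ge\sigma_2^2\ge\cdots$. Then $\sum_n\sigma_n^a<\infty$, so $\sigma_n\le Cn^{-1/a}$.

Let $n=\lceil M^{a'}\rceil$, and let $Z'$ be the component of $Z$ orthogonal to the first $n$ eigenvectors. By Gaussian concentration \cite{B}, for large $M$,
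$$\P(|Z'|_*>\tfrac12)+\P(|Z|_*>M^2)\le\e^{-cM^{2a'/a}}+\e^{-cM^4}=:\pi_M.$$
A ball of radius $M^2$ in $\R^n$ is covered by $(5M^2)^n$ balls of radius $\frac12$. By \eqref{stab}, there is therefore a union $\mathcal U$ of at most $(5M^2)^n$ closed balls of radius $C_*$ in $H$ with $P_T(0,H\setminus\mathcal U)\le\pi_M$.

\emph{Step 2: a path that slows down the diffusion.} Take $h\ge0$ with $h,h^r\in C_c^\infty(\mathcal O)$ and $h=1$ on a cube $\mathcal C$. Let $z_t=Mth$. The Cameron--Martin formula and the symmetry of $Z$ give
\begin{equation}\label{CM}
\P(|Z-z|_*\le2)\ge\e^{-M^2T\|Q^{-1}h\|_2^2/2}\,\P(|Z|_*\le2)\ge\e^{-CM^2}.
\end{equation}
For $w=X^{0,z}-z$, \eqref{D} implies
$$\frac\d{\d t}\|w_t\|_H^2+\delta D_{z_t}(w_t)\le-2\<z_t^r,w_t\>\le C(Mt)^r\|w_t\|_H.$$
Hence $\|w_t\|_H\le CM^rt^{1+r}$ and $\int_0^tD_z(w)\le CM^{2r}t^{2+2r}$.

On the part of $[t/2,t]\times\mathcal C$ where $|X^{0,z}|<z/2$, the integrand of $D_z(w)$ is at least $c(Mt)^{1+r}$. So this part has measure at most $CM^{r-1}t^{1+r}$. Summing over $t=2^{-j}T$, and using $|X^{0,z}|\ge z/2$ elsewhere, we get
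$$\int_0^T\m\big(1_{\mathcal C}(1+|X_t^{0,z}|)^{r-1}\big)\d t\le CM^{r-1}.$$
For real $w,u$ and $\Lambda\ge1$, distinguishing $|u|\ge\Lambda$ from $|u|<\Lambda$ shows that
$$|(w+u)^r-w^r|\le C|u|(|w|+|u|)^{r-1}\le\frac C\Lambda u^2(|w|+|u|)^{r-1}+C\Lambda(1+|w|)^{r-1}.$$
By \eqref{D} we also have $\delta\int_0^TD_{X^{0,z}}(X^{y,z}-X^{0,z})\le\|y\|_H^2$. With $\Lambda=M^{(1-r)/2}$, these estimates yield
\begin{equation}\label{slow}
\int_0^T\m\big(1_{\mathcal C}|\Psi(X_t^{y,z})-\Psi(X_t^{0,z})|\big)\d t\le C(1+\|y\|_H^2)M^{(r-1)/2}.
\end{equation}

\emph{Step 3: states reached from a bounded set.} Divide $\mathcal C$ into $N^d$ equal cubes, where $N=\lceil M^b\rceil$. In each cube place a function of the form \eqref{bump} at scale $1/N$, with $\varphi$ of small support. These functions $\psi_j$ are orthonormal in $H$ and satisfy $\|\psi_j\|_\infty\le CN^{1+d/2}$. The points
$$y=5C_*N^{-d/2}\sum_j\pm\psi_j$$
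have $\|y\|_H=5C_*$ and $\|y\|_\infty\le CN$.

By the Gilbert--Varshamov bound, there are at least $\e^{N^d/8}$ sign vectors that differ pairwise in at least $N^d/4$ places. For two of the corresponding points we have $\|y-y'\|_H\ge5C_*$. Testing the equation against $y-y'$ and using \eqref{slow}, we obtain for large $M$
$$\|X_T^{y,z}-X_T^{y',z}\|_H\ge5C_*-CNM^{(r-1)/2}>4C_*.$$

Let $A_y$ be the closed ball of radius $C_*$ around $X_T^{y,z}$. Each ball of $\mathcal U$ meets at most one $A_y$. Since $a'<bd$, we have $(5M^2)^n<\e^{N^d/8}$ for large $M$, so some $A_y$ is disjoint from $\mathcal U$. For this $y$, Step 1, \eqref{stab} and \eqref{CM} give
$$P_T(0,A_y)\le\pi_M,\qquad P_T(y,A_y)\ge\e^{-CM^2}.$$
As $M^{-2}\log\pi_M\to-\infty$ while $\|y\|_H=5C_*$, no Harnack inequality holds on bounded sets.\qed

\subsection{Examples}

\begin{exa}
Let $d=1$ and $Q=I$, so that \eqref{cl} is driven by space-time white noise. All assertions of Theorem \ref{T2} hold for every $r\in(0,1)$. By comparison, \cite[Example 3.3]{LW} needs $r>\frac13$ and $Qe_i=q_ie_i$ with $|q_i|\to\infty$.

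More generally, let $d\ge1$ and $Q=(-\Delta)^{-s/2}$ with $\frac d2-1<s\le\frac d2$. By Theorems \ref{T2}(3) and \ref{T3}(2), the Harnack inequality with power holds on bounded sets if and only if $r>r_d$. For $d\le2$ this is the whole range $r\in(0,1)$.
\end{exa}

\begin{exa}
Consider \eqref{eq} under \eqref{psi}. Suppose that $L^{r+1}(\m)\subset H$ and $\|u\|_{(-\kappa)}\le C\|u\|_{r+1}$ for some $\kappa<1$; such a bound is derived from a Nash inequality in \cite[\S3]{LW}. Let $Q_te_i=q_ie_i$, where
$$\sum_i\frac{q_i^2}{\lambda_i}<\infty\qquad\text{and}\qquad|q_i|\ge c\lambda_i^{-s/2}\ \text{ for some }s>-1.$$
By \eqref{int}, condition \eqref{new} holds with $\theta=\frac{1+s}{1-\kappa}$. So any polynomial lower bound on $|q_i|$ gives the strong Feller property, \eqref{log} and \eqref{lip}. The Harnack inequality with power holds when $1+s\le(1-\kappa)\theta_r$.
\end{exa}

\end{document}
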